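\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Z}{\mathcal{Z}_n}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fac}{\mathrm{fac}}

\title{Sharp Thresholds for Degree Corrections\\ in General Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test a stochastic block model against a degree corrected alternative in which $n^{1-\alpha}$ vertices, $\alpha>1/2$, have inflated degrees. Mukherjee and Sen found the sharp threshold for balanced planted partitions with average degree much larger than $\log n$. We find it for general connection matrices and unequal communities whenever the average degree diverges, however slowly. A single polynomial time test, which knows only the number of communities, attains the threshold at every such density. For degrees of order at most $\log n$ the threshold is given by a R\'enyi type variational formula, and it can be strictly larger than the threshold with known labels. For dense planted partitions we prove that no test based on the degree sequence is optimal, which answers a question of Mukherjee and Sen. For bounded degrees we obtain the exact order of the threshold, and also its constant when the communities have equal expected degrees.
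\end{abstract}

\section{Introduction}

Two features are common in network data: the vertices fall into groups, and a few vertices have many more neighbours than the others. The Stochastic Block Model (SBM) of \cite{HLL} describes the first feature, and the degree corrected model of \cite{KN} describes both. The second model has one extra parameter per vertex, so it is natural to ask when the data can show that these parameters are needed. Procedures for choosing between the models go back at least to \cite{Yan}. This paper is about the smallest departures from an SBM that any procedure can detect.

Let $z\in[k]^n$ be a vector of community labels, $P$ a symmetric $k\times k$ matrix and $\Theta=(\theta_1,\dots,\theta_n)$ a vector of degree corrections. Under $\P_{\Theta,z}$ the entries $Y_{iv}$, $i<v$, of the adjacency matrix are independent, with
\[
\P_{\Theta,z}(Y_{iv}=1)=\theta_i\theta_vP_{z_iz_v}\wedge1 .
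\]
The SBM is the case $\Theta=\mathbf 1$. Let $\Xi(s,A)$ be the set of vectors with $s$ coordinates at least $1+A$ and all other coordinates equal to $1$. We call these $s$ vertices \emph{signals}. Following Mukherjee and Sen \cite{MS}, we test
\[
H_0:\Theta=\mathbf 1\qquad\text{against}\qquad H_1:\Theta\in\Xi(s,A),\qquad s=\lfloor n^{1-\alpha}\rfloor ,
\]
with the labels unknown. For a class $\Z$ of labelings, specified below, the risk of a possibly randomized test $T$ is
\[
\max_{z\in\Z}\P_{\mathbf 1,z}(T=1)+\max_{z\in\Z}\sup_{\Theta\in\Xi(s,A)}\P_{\Theta,z}(T=0).
\]
A test is \emph{asymptotically powerful} if its risk tends to $0$. It is \emph{asymptotically powerless} if the lower limit of its risk is at least $1$.

The closest earlier work is \cite{MS}, which builds on results for the $\beta$-model in \cite{MMS}. It treats the \emph{planted partition}, where $P$ has diagonal entries $a/n$ and off-diagonal entries $b/n<a/n$. For $\alpha>1/2$, balanced communities and $b\gg\log n$, it gives the sharp constant in $A$. For unknown $a,b$ it outlines a plug-in test that reaches this constant when $\alpha>3/4$. For $a\ll\log n$ it locates the threshold at $1+A=(\log n/a)^{\alpha+o(1)}$. It also shows that the maximum degree test is suboptimal in dense graphs, and asks whether some other test based on degrees could be optimal.

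Much is known about the corresponding problem for independent observations with a known null. The Gaussian boundary is due to Ingster \cite{Ing} and Donoho and Jin \cite{DJ}. Arias-Castro and Wang \cite{AW} treat Poisson counts with means much larger or much smaller than $\log n$, and \cite{KCG} gives sharp constants in those two regimes for a single anomalous count. Cai and Wu \cite{CW} and Kotekal \cite{Kot} express the boundary for a general sparse mixture through the large deviations of the likelihood ratio. In a sparse graph the observations are dependent and the labels cannot all be recovered. Moreover, in our setting the null distribution is itself unknown.

Write $d$ for the order of the average degree. Our results, all for $\alpha>1/2$, are as follows.
\begin{enumerate}[label=(\alph*)]
\item For $d\gg\log n$ we find the sharp constant for general $P$ and unequal communities. It is determined by the least informative community (Theorem~\ref{thm:high}).
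\item For $d\asymp n$ we prove a lower bound for \emph{all} tests based on the degree sequence. For planted partitions it lies strictly above the optimal threshold, so the question in \cite{MS} has a negative answer (Theorem~\ref{thm:deg}).
\item For $d\asymp\log n$ we find the exact critical sparsity for each fixed $A$ (Theorem~\ref{thm:log}).
\item For $1\ll d\ll\log n$ we replace the exponent in \cite{MS} by an asymptotic equivalent of the threshold, including its constant. The same holds for bounded $d$ if the communities have equal expected degrees (Theorem~\ref{thm:low}).
\item Not knowing the labels can raise the threshold. For planted partitions with $1\ll d\ll\log n$ we determine exactly when it does (Proposition~\ref{prop:labels}).
\end{enumerate}
For $d\to\infty$ all the upper bounds are attained by one test, which does not use $P$, the community sizes, $s$ or $A$.

\subsection*{Assumptions and Notation}
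We assume the following throughout.
\begin{enumerate}[label=(\Roman*)]
\item \textbf{Communities.} The number $k$ is fixed, and so is a probability vector $\pi$ with positive entries. With $n_j=|\{i:z_i=j\}|$, the class $\Z$ consists of all $z$ such that $|n_j-n\pi_j|\le\sqrt n$ for every $j$.
\item \textbf{Connection probabilities.} We have $P=\rho B_n$ with $\rho=\rho_n>0$ and $B_n\to B$. The matrix $B$ has positive entries and no two of its rows are proportional. Also $\limsup\max_{\ell,j}P_{\ell j}<1$, and $d:=n\rho$ is bounded away from $0$.
\item \textbf{Sparse signals.} The exponent $\alpha\in(1/2,1)$ is fixed.
\end{enumerate}
Our lower bounds apply also to tests that know $P,\pi,s$ and $A$. We write
\[
L=\log n,\qquad g_{\ell j}=\pi_jB_{\ell j},\qquad \lambda_\ell=\sum_jg_{\ell j},
\]
so a vertex of community $\ell$ has expected degree asymptotic to $d\lambda_\ell$ under $H_0$. The degree of vertex $i$ is $d_i$. The letters $\ell,m,j$ index communities, $e_\ell$ is a coordinate vector, and $|u|=\sum_m|u_m|$. Positive constants $c,C$ may change from line to line. ``With high probability'' means with probability tending to $1$. We write $\TV$ for total variation distance and $H^2(Q,Q')=\sum_x(\sqrt{Q(x)}-\sqrt{Q'(x)})^2$. A \emph{box} is a product of $k$ intervals, possibly unbounded.

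\section{Tests}\label{sec:tests}

The Higher Criticism test of \cite{DJ} compares tail counts with their null expectations. For our purpose these expectations would be needed to polynomial relative accuracy, and misclassified vertices perturb them by more than that. We therefore do not try to undo classification errors. We use the fact that, for a fixed approximate clustering, the numbers of neighbours of a fresh vertex in the clusters follow a $k$-component binomial mixture under $H_0$, up to a negligible error. We then test the fit of this whole family. Such vectors of neighbour counts are the degree profiles of Abbe and Sandon \cite{AS}.

For a matrix $M$, let $\|M\|_{\fac}$ be the least value of $\max_{v,v'}\|x_v\|_2\|y_{v'}\|_2$ over all representations $M_{vv'}=\langle x_v,y_{v'}\rangle$. This is the usual factorization norm, or max norm.

\medskip\noindent\textbf{The Profile Test $T^*$.}
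\begin{enumerate}
\item Reject if the maximum degree exceeds $L^2$ times the average degree.
\item Choose a uniformly random set $U$ of $n_0=\lfloor n/L^3\rfloor$ vertices and put $V=U^c$. Let $Y^V$ and $\hat d$ be the adjacency matrix and the average degree of the subgraph on $V$. Let $\hat P$ minimize $\|Y^V-M\|_F$ subject to $\|M\|_{\fac}\le\hat d\log(2+\hat d)/n$. Choose $k$ rows of $\hat P$ as centres, so as to minimize the sum of the squared distances from each row to its nearest centre. This partitions $V$ into clusters $\hat V_1,\dots,\hat V_k$, of sizes $N_1,\dots,N_k$.
\item For $i\in U$ let $X_i=(\sum_{v\in\hat V_j}Y_{iv})_{j\le k}$, and let $\N(E)=|\{i\in U:X_i\in E\}|$. Let $\mathcal Q$ be the set of mixtures of $k$ laws of the form $\bigotimes_j\Bin(N_j,q_j)$. Reject if there is no $Q\in\mathcal Q$ with
\begin{equation}\label{eq:fit}
\big|\sqrt{\N(E)}-\sqrt{n_0Q(E)}\big|\le L\qquad\text{for every box }E.
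\end{equation}
\end{enumerate}
Step 2 involves a semidefinite program, and its analysis uses Grothendieck's inequality in the manner of Gu\'edon and Vershynin \cite{GV}. In Step 3 there are at most $(n+1)^{2k}$ distinct nonempty boxes in $\{0,\dots,n\}^k$. The parameters of $Q$ may be restricted to a grid of mesh $n^{-3}$, since every member of $\mathcal Q$ is then within total variation $O(n^{-2})$ of a grid point. Thus $T^*$ runs in polynomial time for fixed $k$.

\medskip\noindent\textbf{The Maximum Degree Test.} This test rejects when $\max_id_i\ge t$. We use it for bounded degrees, with the cutoff $t$ given in Section~\ref{sec:pflow}.

\section{Main Results}

We divide the results according to the size of $d/\log n$. Every sequence of models has a subsequence that falls under one of the three cases.

\subsection{$d\gg\log n$}

The Gaussian boundary of \cite{Ing,DJ} is
\[
r^*(\alpha)=\begin{cases}\alpha-\frac12,&\frac12<\alpha\le\frac34,\\ (1-\sqrt{1-\alpha})^2,&\frac34<\alpha<1.\end{cases}
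\]

\begin{theorem}\label{thm:high}
Suppose $d/L\to\infty$. For a constant $r>0$ let
\[
J_\ell=n\sum_j\pi_j\frac{P_{\ell j}}{1-P_{\ell j}},\qquad A=\sqrt{\frac{2rL}{\min_\ell J_\ell}} .
\]
\begin{enumerate}[label=\textbf{\roman*}.]
\item If $r<r^*(\alpha)$, all tests are asymptotically powerless, even if $z\in\Z$ is fixed and known.
\item If $r>r^*(\alpha)$, the test $T^*$ is asymptotically powerful.
\end{enumerate}
\end{theorem}

\begin{remark}
For a planted partition, $\min_\ell J_\ell=\pi_{\min}\frac{a}{1-a/n}+(1-\pi_{\min})\frac{b}{1-b/n}$. For $\pi_{\min}=1/k$ this gives the constant of \cite{MS}. In the arXiv version of \cite{MS}, the same constant is stated to be attainable for unbalanced communities when $\log n\ll a\ll n$. Part i shows that this statement needs a correction: signals placed in the smallest community are harder to detect.
\end{remark}

Next we restrict attention to tests that see only the degrees.

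\begin{theorem}\label{thm:deg}
Suppose $\liminf\rho>0$. For a constant $0<r<r^*(\alpha)$ let
\[
J^{\deg}_\ell=\frac{n\big(\sum_j\pi_jP_{\ell j}\big)^2}{\sum_j\pi_jP_{\ell j}(1-P_{\ell j})},\qquad A=\sqrt{\frac{2rL}{\min_\ell J^{\deg}_\ell}} .
\]
Then every test that depends on the graph only through $(d_1,\dots,d_n)$ is asymptotically powerless, even if $z\in\Z$ is fixed and known.
\end{theorem}

By the Cauchy--Schwarz inequality $J_\ell^{\deg}\le J_\ell$, and the ratio stays away from $1$ unless row $\ell$ of $B$ is constant. So in a dense planted partition no test based on degrees reaches the threshold of Theorem~\ref{thm:high}. In the balanced case, \cite{MS} shows that degree based Higher Criticism is powerful for $r>r^*(\alpha)$ in the scaling of Theorem~\ref{thm:deg}. Our bound is therefore sharp in that case.

\subsection{$d\asymp\log n$}

Let $\mathcal U=\{u\in[0,\infty)^k:|u|\le1\}$. For a positive $k\times k$ matrix $\mu$, a community $\ell$, a number $\theta\ge1$ and $u\in\mathcal U$, define
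\begin{equation}\label{eq:Lambda}
\Lambda_{\ell,\theta}(u;\mu)=\sum_j\Big[\theta\mu_{\ell j}\prod_m\Big(\frac{\theta\mu_{\ell j}}{\mu_{mj}}\Big)^{u_m}-(1+|u|)\theta\mu_{\ell j}+\sum_mu_m\mu_{mj}\Big].
\end{equation}
This is a R\'enyi type divergence between the Poisson profile of a signal in community $\ell$ and the profiles of all $k$ communities at once. It is a relative of the Chernoff--Hellinger divergence of \cite{AS}.

\begin{theorem}\label{thm:log}
Suppose $d/L\to d_0\in(0,\infty)$, and fix $A>0$. Let
\[
\alpha^*(A)=\min_{\ell}\ \inf_{\theta\ge1+A}\ \min_{u\in\mathcal U}\ \frac{1+\Lambda_{\ell,\theta}(u;d_0g)}{1+|u|}.
\]
\begin{enumerate}[label=\textbf{\roman*}.]
\item If $\alpha>\alpha^*(A)$, all tests are asymptotically powerless.
\item If $\alpha<\alpha^*(A)$, the test $T^*$ is asymptotically powerful.
\end{enumerate}
\end{theorem}

The inner minimum is a dual form of the boundary that \cite{CW,Kot} suggest for independent Poisson profiles with known parameters. The theorem shows that the graph problem has this boundary, whether or not the communities can be recovered exactly.

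\subsection{$d\ll\log n$}

For a probability vector $w$ on $[k]$, put
\[
G_\ell(w)=\sum_jg_{\ell j}\prod_m\Big(\frac{g_{\ell j}}{g_{mj}}\Big)^{w_m(1-\alpha)/\alpha},\qquad \xi^*=\Big(\min_{\ell,w}G_\ell(w)\Big)^{-\alpha}.
\]

\begin{theorem}\label{thm:low}
Suppose $d/L\to0$. For a constant $\xi>0$ let
\[
1+A=\xi\Big(\frac{\log n}{e\,d\,\log(\log n/d)}\Big)^{\alpha}.
\]
\begin{enumerate}[label=\textbf{\roman*}.]
\item If $\xi<\xi^*$, all tests are asymptotically powerless.
\item If $\xi>\xi^*$ and $d\to\infty$, the test $T^*$ is asymptotically powerful.
\item If $\xi>\lambda_{\max}^{1-\alpha}/\lambda_{\min}$, a Maximum Degree Test is asymptotically powerful. Here $d$ may be bounded. When $\lambda_1=\dots=\lambda_k$, this bound equals $\xi^*$.
\end{enumerate}
\end{theorem}

A weight $u_m$ or $w_m$ with $m\ne\ell$ reflects the possibility that a signal from community $\ell$ is mistaken for an ordinary member of community $m$. The next result describes when this matters. Let
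\[
\Psi_{\ell m}=\sum_jg_{\ell j}\log\frac{g_{\ell j}}{g_{mj}},\qquad\psi(x)=x\log x-x+1 .
\]

\begin{proposition}\label{prop:labels}
\begin{enumerate}[label=\textbf{\roman*}.]
\item If $z\in\Z$ is fixed and known, the sharp constant in the setting of Theorem~\ref{thm:low} is $\lambda_{\min}^{-\alpha}$.
\item Suppose $\Psi_{\ell m}\ge0$ for all $\ell,m$, as is the case when $\lambda_1=\dots=\lambda_k$. Then the lower bounds of Theorems~\ref{thm:log} and~\ref{thm:low} hold for every fixed and known $z\in\Z$, and $\xi^*=\lambda_{\min}^{-\alpha}$. Moreover, with $\lambda=d_0\lambda_{\min}$, $\theta=1+A$, and $x>1$ the solution of $\lambda\psi(x)=1$,
\[
\alpha^*(A)=\begin{cases}\frac12+\frac12\lambda A^2,&\theta^2\le x,\\ 1-\lambda\theta\,\psi(x/\theta),&\theta\le x<\theta^2,\\ 1,&x<\theta.\end{cases}
\]
\item For a planted partition, $\xi^*>\lambda_{\min}^{-\alpha}$ if and only if $\pi_{\min}B_{11}<\pi_{\max}B_{12}$.
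\end{enumerate}
\end{proposition}

For example, take a planted partition with $k=2$ and $\pi_1<\pi_2$. When $1\ll d\ll\log n$, the unknown labels raise the threshold exactly when a vertex of the smaller community expects, to leading order, more neighbours outside its community than inside it.

\section{Remarks on the Assumptions}

\textbf{Community sizes.} The proofs of the upper bounds use only that $n_j/n\to\pi_j$. By passing to subsequences, they hold uniformly over compact sets of admissible $(\pi,B)$. The slack of $\sqrt n$ in $\Z$ is used only in those lower bounds where the labels matter. In particular, by Proposition~\ref{prop:labels}, all our thresholds apply to the exactly balanced model of \cite{MS}.

\medskip\noindent\textbf{Proportional rows.} Some identifiability condition is necessary. If row $m$ of $P$ is $\theta$ times row $\ell$, then a vertex of community $\ell$ with correction $\theta$ is the same as an ordinary vertex of community $m$.

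\medskip\noindent\textbf{What remains open.} If $d$ is bounded and the $\lambda_\ell$ are unequal, we show only that the threshold constant lies between $\xi^*$ and $\lambda_{\max}^{1-\alpha}/\lambda_{\min}$. We expect the true value to depend on how well individual labels can be estimated at bounded degree. We do not treat $\alpha\le1/2$, growing $k$, or the behaviour exactly at the threshold.

\section{Properties of Binomial sums and mixtures}

For positive vectors $x,\mu$, let $I(x|\mu)=\sum_j\{x_j\log(x_j/\mu_j)-x_j+\mu_j\}$. Our first lemma collects classical facts. Part (a) follows from Kolmogorov's exponential bounds \cite[Theorem 5.2.2]{Stout}, part (b) is Chernoff's bound, and part (c) combines Le Cam's Poisson approximation \cite{LeCam} with Stirling's formula.

\begin{lemma}\label{lem:std}
Let $X$ have $k$ independent coordinates, each a sum of at most $n$ independent Bernoulli variables. Let $\mu=\E X$ and $\sigma_j^2=\mathrm{Var}\,X_j$.
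\begin{enumerate}[label=(\alph*)]
\item If $t\to\infty$ and $t=o(\sigma_j)$, then $\log\P(X_j\ge\mu_j+t\sigma_j)\sim-t^2/2$.
\item If $x\ge\mu$ coordinatewise, then $\P(X\ge x)\le e^{-I(x|\mu)}$.
\item If all success probabilities are at most $L^C/n$, and $x$ is an integer vector with $1\le x_j\le L^C$, then $\P(X=x)=e^{-I(x|\mu)+O(\log L)}+O(L^{2C}/n)$.
\end{enumerate}
\end{lemma}

The next three lemmas are proved in Appendix~\ref{app:tech}. The first rests on the Krawtchouk expansion used by Roos \cite{Roos}.

\begin{lemma}\label{lem:bin}
Let $X$ be a sum of $N$ independent Bernoulli$(p_v)$ variables. Let $\bar p\in(0,1)$ be the average of the $p_v$, and let $\vartheta=\sum_v(p_v-\bar p)^2/(N\bar p(1-\bar p))$. If $e\vartheta\le1/2$, then the $\chi^2$ divergence of the law of $X$ from $\Bin(N,\bar p)$ is at most $2(e\vartheta)^2$.
\end{lemma}

The following inverse inequality is the reason that fitting the mixture costs no power.

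\begin{lemma}\label{lem:inv}
Suppose $d\to\infty$. Let $Q_0=\sum_\ell\varpi_\ell Q_\ell$ with $Q_\ell=\bigotimes_j\Bin(N_j,q_{\ell j})$, where $N_j\sim n\pi_j$, $\varpi_\ell\to\pi_\ell$ and $q_{\ell j}\sim P_{\ell j}$. If $Q'\in\mathcal Q$ and $D:=\max_{E\text{ a box}}|Q'(E)-Q_0(E)|\to0$, then $H(Q',Q_0)\le CD$ for large $n$.
\end{lemma}

The last lemma is a version of the truncated second moment method of \cite{Ing}.

\begin{lemma}\label{lem:mom}
Let a set $U$ be partitioned into cells of size at most $K$. Suppose that under $\P_0$ the data consist of independent blocks, one for each cell. For $i\in U$ let $W_i\ge0$ be a function of the block of the cell containing $i$, with $\E_0W_i=1$ and $\E_0W_i^\gamma\le M$, where $\gamma\in[1,2]$. Let $\P_S$, for $S\subset U$ with $|S|=s$, be probability measures such that $d\P_S/d\P_0=\prod_{i\in S}W_i$ whenever $S$ meets each cell at most once. If
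\[
s^2K/|U|\to0\qquad\text{and}\qquad sM(sK/|U|)^{\gamma-1}\to0,
\]
then $\TV(\P_0,\E_S\P_S)\to0$, where $S$ is uniformly distributed.
\end{lemma}

\appendix
\section{Proofs of main results}

\subsection{Two lower bounds}

The first bound is for large degrees and fixed labels.

\begin{proposition}\label{prop:lbhigh}
Suppose $d/L\to\infty$, and put $\varepsilon=\rho\sqrt{L/d}$. Fix $z\in\Z$ and a set $U$ of $\lfloor n/L\rfloor$ vertices of community $\ell$. Let $0\le\delta_j=O(\varepsilon)$ satisfy
\[
n\sum_j\frac{\pi_j\delta_j^2}{P_{\ell j}(1-P_{\ell j})}\le(2r+o(1))L,\qquad r<r^*(\alpha).
\]
For $S\subset U$ of size $s$, obtain $\P_S$ from $\P_{\mathbf 1,z}$ by adding $\delta_{z_v}$ to the probability of each edge between $S$ and a vertex $v\notin S$, and adding $O(\varepsilon)$ to the probability of each edge inside $S$. Then $\TV(\P_{\mathbf 1,z},\E_S\P_S)\to0$.
\end{proposition}

\begin{proof}
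Define $q$ by $(1-q)^2=1-P_{\ell\ell}$, and let $q'=q+\delta_\ell/(1-q)$. For distinct $i,v\in U$ generate $Y_{iv}=\omega_{iv}\vee\omega_{vi}$ from independent Bernoulli variables, where $\omega_{iv}$ has mean $q'$ if $i\in S$ and mean $q$ otherwise. This gives the right probabilities except inside $S$, where the error is $O(\varepsilon)$. The Kullback--Leibler cost of these errors is $O(s^2\varepsilon^2/\rho)=O(s^2L/n)=o(1)$, so we may ignore them.

Reveal all the $\omega_{iv}$, and discard the edges within $U^c$, which carry no information. The block of $i\in U$ consists of $(\omega_{iv})_{v\in U\setminus\{i\}}$ and $(Y_{iv})_{v\notin U}$. Let $W_i$ be its likelihood ratio when $i$ is a signal. If $\delta=o(p(1-p))$, the likelihood ratio of Bernoulli$(p+\delta)$ to Bernoulli$(p)$ has $\gamma$th moment
\[
1+(1+o(1))\frac{\gamma(\gamma-1)\delta^2}{2p(1-p)}.
\]
The $\omega_{iv}$ therefore contribute $O(|U|\varepsilon^2/\rho)=O(1)$ to $\log\E_0W_i^\gamma$, and $\E_0W_i^\gamma\le n^{\gamma(\gamma-1)r+o(1)}$. Lemma~\ref{lem:mom} with $K=1$ applies as soon as $\alpha>1/\gamma+(\gamma-1)r$. Take $\gamma=\min(2,r^{-1/2})$. The right side is then $\frac12+r$ for $r\le\frac14$ and $1-(1-\sqrt r)^2$ otherwise, and it is less than $\alpha$ because $r<r^*(\alpha)$.
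\end{proof}

The second bound hides the labels of a small set of vertices. To make the resulting posterior factorize, we reveal a subcritical random graph that contains all the edges among them.

\begin{proposition}\label{prop:lblow}
Suppose $d=O(L)$, and let $\mu^{(n)}_{mj}=n\pi_jP_{mj}$. Suppose that for some $\ell$, some $\theta=\theta_n\in[1+A,L]$ and some $u=u_n\in\mathcal U$,
\begin{equation}\label{eq:lbcond}
\Lambda_{\ell,\theta}(u;\mu^{(n)})+\big(1-\alpha(1+|u|)\big)L\le-L^{2/3}.
\end{equation}
Then all tests are asymptotically powerless. If $u$ is a multiple of $e_\ell$, this holds even when $z\in\Z$ is fixed and known.
\end{proposition}

\begin{proof}
Let $U$ be a set of $\lfloor ne^{-\sqrt L}\rfloor$ vertices and $V=U^c$. Fix the labels on $V$, with $|V|\pi_j+O(1)$ of them equal to $j$. Under the null, draw the labels in $U$ independently from $\varpi=\pi$. Under the alternative, choose $S\subset U$ uniformly, give its vertices label $\ell$ and correction $\theta$, and draw the other labels in $U$ from $\varpi$. Since $|U|=o(n)$ and $s=o(\sqrt n)$, both priors put mass $1-o(1)$ on $\Z$. If $u$ is a multiple of $e_\ell$, we instead start from any $z\in\Z$, take $U$ inside community $\ell$, and let $\varpi$ be the point mass at $\ell$. In both cases it suffices to show that the two laws of the graph have total variation distance $o(1)$.

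Put $p=2\theta^2\max_{m,j}P_{mj}$. Let $\Gamma$ be an Erd\H os--R\'enyi graph on $U$ with edge probability $p$, independent of the labels and of $S$. Generate the graph on $U$ by keeping each edge $iv$ of $\Gamma$ with probability $\theta_i\theta_vP_{z_iz_v}/p\le1/2$, and reveal $\Gamma$. Let $K=\lceil2\sqrt L\rceil$. By Cayley's formula, the expected number of trees with $K+1$ vertices in $\Gamma$ is at most $en(e|U|p)^K$. This tends to $0$, because $|U|p=O(L^3e^{-\sqrt L})$. We may thus condition on a graph $\Gamma$ whose components have size at most $K$.

Take these components as cells. The block of a cell consists of the edges with an endpoint in it. The edges within $V$ carry no information. Given $\Gamma$ the blocks are independent, so we are in the setting of Lemma~\ref{lem:mom}, with $W_i$ the likelihood ratio of the block of $i$ when $i$ is its only signal.

Let $f_{m,\theta}$ be the probability mass function of $(Y_{iv})_{v\in V}$ when $i$ has label $m$ and correction $\theta$. The numerator of $W_i$ is a sum over the labels of the other vertices in the cell. The denominator also sums over the label of $i$, and we keep only the terms in which this label is $m$. Corresponding terms then differ in the prior weight $\varpi_m$, in the factor $f$, and in the factors from the at most $K$ edges of $\Gamma$ at $i$. Each of the latter has ratio at most $C\theta$. Hence, whenever $\varpi_m>0$,
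\[
W_i\le\varpi_m^{-1}(C\theta)^K\,\frac{f_{\ell,\theta}}{f_{m,1}} .
\]
Put $\gamma=1+|u|$. Raise this bound to the power $u_m$, multiply over $m$, and take the expectation when $i$ is a signal. This gives
\[
\E_0W_i^\gamma\le(C\theta)^K\prod_{v\in V}\Big[(\theta P_{\ell z_v})^\gamma\prod_mP_{mz_v}^{-u_m}+(1-\theta P_{\ell z_v})^\gamma\prod_m(1-P_{mz_v})^{-u_m}\Big].
\]
Since $\theta\rho=O(L^2/n)$, the logarithm of the bracket is
\[
(\theta P_{\ell z_v})^\gamma\prod_mP_{mz_v}^{-u_m}-\gamma\theta P_{\ell z_v}+\sum_mu_mP_{mz_v}+O(L^C/n^2).
\]
There are $n\pi_j+O(ne^{-\sqrt L})$ vertices of label $j$ in $V$. So the logarithm of the product is $\Lambda_{\ell,\theta}(u;\mu^{(n)})+o(1)$. Consequently $\log\{sM(sK/|U|)^{\gamma-1}\}$ is at most the left side of \eqref{eq:lbcond} plus $O(\sqrt L\log L)$, and tends to $-\infty$. Also $s^2K/|U|\to0$. Lemma~\ref{lem:mom} finishes the proof.
\end{proof}

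\subsection{Analysis of the Profile Test}\label{sec:analysis}

In this subsection $d\to\infty$. It suffices to consider an arbitrary sequence of parameters $z\in\Z$ and $\Theta\in\{\mathbf 1\}\cup\Xi(s,A)$, and we may pass to subsequences. Let $S$ be the set of signals, which is empty under $H_0$.

\medskip\noindent\emph{Large corrections.} Under $H_0$, with high probability the maximum degree is at most $C(d+L)$ and the average degree is at least $cd$. So Step 1 does not reject. Under $H_1$, with high probability the average degree is at most $Cd+2s\max_id_i/n$. If some $i$ has $\theta_i\rho\wedge1>L^3\rho$, then $d_i\ge cL^3d$ with high probability, and Step 1 rejects. We may therefore assume that $\theta_i\rho\wedge1\le L^3\rho$ for all $i$. Treating the cases $L^3\rho<1$ and $L^3\rho\ge1$ separately, we obtain
\begin{equation}\label{eq:mild}
\theta_i\theta_vP_{z_iz_v}\wedge1\le CL^3(\theta_i\rho\wedge1)\le CL^6\rho\qquad\text{for all }i,v.
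\end{equation}

\noindent\emph{Clustering.} Let $\bar P=(P_{z_vz_{v'}})_{v,v'\in V}$ and $\|Z\|_\square=\max_{x,y\in\{\pm1\}^V}x^{\top}Zy$. Under $H_0$, Bernstein's inequality and a union bound over $x,y$ show that, with high probability,
\[
\|Y^V-\bar P\|_\square\le Cn\sqrt d .
\]
The alternative can be generated by adding edges at the signals. By \eqref{eq:mild}, their expected number is $O(sL^6d)=o(n\sqrt d)$. So the same bound holds under $H_1$, and in both cases $\hat d\asymp d$ with high probability.

Since $\|\bar P\|_{\fac}\le C\rho$, the matrix $\bar P$ is feasible in Step 2. Grothendieck's inequality states that $\langle Z,M\rangle\le2\|Z\|_\square\|M\|_{\fac}$. It gives
\[
\|\hat P-\bar P\|_F^2\le2\langle Y^V-\bar P,\hat P-\bar P\rangle\le Cn\rho\sqrt d\log d .
\]
Choosing from each community the row of $\hat P$ nearest to the true row gives a sum of squared distances at most $4\|\hat P-\bar P\|_F^2$. Thus the matrix $\tilde P$ of assigned centres satisfies $\|\tilde P-\bar P\|_F\le3\|\hat P-\bar P\|_F$. Distinct rows of $\bar P$ are at distance at least $c\rho\sqrt n$. All but $Cn\log d/\sqrt d=o(n)$ rows of $\tilde P$ lie within a third of this distance of their true rows. The $k$ centres are therefore in bijection with the communities, and after relabeling the clusters,
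\begin{equation}\label{eq:mis}
\sum_j|\{v\in\hat V_j:z_v\ne j\}|\le Cn\log d/\sqrt d .
\end{equation}

From now on we condition on $U$ and $Y^V$, within an event of high probability on which three things hold. First, \eqref{eq:mis} holds. Second, the proportion $\varpi_\ell$ of label $\ell$ in $U\setminus S$ tends to $\pi_\ell$. Third, $|U\cap S|\ge|S|/(2L^3)$.

\medskip\noindent\emph{The profiles.} The variables $X_{ij}$ are now independent. By \eqref{eq:mild} and \eqref{eq:mis}, uniformly in $i\in U$,
\begin{equation}\label{eq:mean}
\E X_{ij}=(1+o(1))\,n\pi_j(\theta_iP_{z_ij}\wedge1).
\end{equation}
Let $\tilde\mu_\ell$ be the mean profile of a non-signal vertex with label $\ell$. Put
\[
Q_\ell=\bigotimes_j\Bin(N_j,\tilde\mu_{\ell j}/N_j),\qquad Q_0=\sum_\ell\varpi_\ell Q_\ell\in\mathcal Q .
\]
For $i\in U\setminus S$, the parameter $\vartheta$ of Lemma~\ref{lem:bin} for $X_{ij}$ satisfies
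\[
\vartheta\le\frac{C}{d}\,\rho^2\Big(\frac{n\log d}{\sqrt d}+sL^6\Big)\le\frac{CL}{\sqrt n}.
\]
The sum of the $kn_0$ resulting $\chi^2$ divergences is $O(1/L)$. So the joint law of $(X_i)_{i\in U\setminus S}$ is within total variation $o(1)$ of $\bigotimes_iQ_{z_i}$.

Write $\N=\N^0+\N^1$ for the counts of non-signals and of signals. By Bernstein's inequality, a sum $Z$ of independent Bernoulli variables satisfies $|\sqrt Z-\sqrt{\E Z}|\le C\sqrt t$ with probability at least $1-2e^{-t}$. Take $t=(2k+1)L$ and a union bound over boxes, and use $s\le\sqrt{n_0}$. We find that, with high probability,
\begin{equation}\label{eq:nullfit}
\big|\sqrt{\N^0(E)}-\sqrt{n_0Q_0(E)}\big|\le C\sqrt L\le L\qquad\text{for every box }E.
\end{equation}
Under $H_0$ this gives \eqref{eq:fit} with $Q=Q_0$. Hence \emph{the type I error of $T^*$ tends to $0$}. For the type II error we use the following criterion.

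\begin{proposition}\label{prop:power}
Suppose there is a family of at most $L^C$ boxes such that, for each $i\in U\cap S$, some box $E$ in the family satisfies
\begin{equation}\label{eq:crit}
s\,\P(X_i\in E)\ge e^{L^{2/3}}\Big(1+\sqrt{n\max_mQ_m(E)}\Big).
\end{equation}
Then $T^*$ rejects with high probability.
\end{proposition}

\begin{proof}
One box $E$ serves at least $s/L^{C}$ of the signals in $U$, for a larger $C$. By Chebyshev's inequality, with high probability,
\begin{equation}\label{eq:excess}
\N^1(E)\ge L^3\big(1+\sqrt{n_0Q_0(E)}\big).
\end{equation}
Suppose that \eqref{eq:nullfit} and \eqref{eq:excess} hold and that some $Q'\in\mathcal Q$ satisfies \eqref{eq:fit}. Since $\N^1\le s\le\sqrt{n_0}$, the laws $Q'$ and $Q_0$ differ by at most $CL/\sqrt{n_0}$ on every box. Lemma~\ref{lem:inv} then gives $H(Q',Q_0)\le CL/\sqrt{n_0}$. As $|\sqrt{Q'(E)}-\sqrt{Q_0(E)}|\le H(Q',Q_0)$, it follows that $\sqrt{\N(E)}\le\sqrt{n_0Q_0(E)}+CL$. Together with \eqref{eq:nullfit}, this yields $\N^1(E)\le CL^2(1+\sqrt{n_0Q_0(E)})$, which contradicts \eqref{eq:excess}.
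\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

For part i, apply Proposition~\ref{prop:lbhigh} with $\ell$ minimizing $J_\ell$ and $\delta_j=AP_{\ell j}$.

For part ii we verify \eqref{eq:crit}. Decreasing $A$ enlarges the alternative, so we may assume $r^*(\alpha)<r<1$. Put $\gamma=\min(2,r^{-1/2})>1$ and $A_\ell=\sqrt{2rL/J_\ell}\le A$. Choose a constant $\eta>0$ such that the vectors $\tilde\mu_m$ are at mutual sup-distance at least $5\eta d$. Choose a constant $\delta>0$ such that $(1+\delta)\max P<1$ and $\delta\tilde\mu_{\ell j}\le\eta d/2$ for all $\ell,j$.

\emph{Signals with label $\ell$ and $\theta_i\le1+\delta$.} Use the box
\[
E_\ell=\prod_j\big[(1+\gamma A_\ell)\tilde\mu_{\ell j},\ \tilde\mu_{\ell j}+\eta d\big].
\]
With $\sigma_j^2=n\pi_jP_{\ell j}(1-P_{\ell j})$ and $t_j=A_\ell\tilde\mu_{\ell j}/\sigma_j$, we have $t_j\asymp\sqrt L=o(\sigma_j)$ and $\sum_jt_j^2=(2r+o(1))L$. Lemma~\ref{lem:std}(a) gives $Q_\ell(E_\ell)\le n^{-\gamma^2r+o(1)}$. For $m\ne\ell$, Bernstein's inequality gives $Q_m(E_\ell)\le e^{-cd}$, which is smaller than any power of $n$.

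The variable $X_{ij}$ stochastically dominates a sum of independent Bernoulli$((1+A_\ell)P_{\ell z_v})$ variables over $v\in\hat V_j\setminus S$. This sum has variance $(1+o(1))\sigma_j^2$ and mean
\[
(1+A_\ell)\tilde\mu_{\ell j}+O(sL^3\rho)=(1+A_\ell)\tilde\mu_{\ell j}+o(\sigma_j).
\]
By \eqref{eq:mean}, $X_{ij}$ exceeds $\tilde\mu_{\ell j}+\eta d$ with probability at most $e^{-cd}$. So Lemma~\ref{lem:std}(a) gives $\P(X_i\in E_\ell)\ge n^{-(\gamma-1)^2r+o(1)}$. Since $\gamma^2r\le1$, condition \eqref{eq:crit} holds if
\[
1-\alpha-(\gamma-1)^2r>\tfrac12(1-\gamma^2r).
\]
This reads $\alpha<\frac12+r$ for $r\le\frac14$, and $\alpha<1-(1-\sqrt r)^2$ otherwise. Both follow from $r>r^*(\alpha)$.

\emph{Signals with label $\ell$ and $\theta_i>1+\delta$.} The vector $(\theta_iP_{\ell j}\wedge1)_j$ is at sup-distance at least $c\rho$ from every row of $P$. If one of its entries equals $1$, this holds because $\limsup\max P<1$. Otherwise it holds because $\theta_i>1+\delta$ and no two rows of $B$ are proportional. By \eqref{eq:mean} and Chebyshev's inequality, there is a constant $\eta'>0$ such that, with probability $1-o(1)$, the profile $X_i$ lies outside all the cubes of radius $\eta'd$ centred at the $\tilde\mu_m$. The complement of these cubes is a union of at most $(2k+1)^k$ boxes, each of which has $\max_mQ_m(E)\le e^{-cd}$. One of them satisfies \eqref{eq:crit}. \qed

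\subsection{Proof of Theorem~\ref{thm:deg}}

The idea is to replace the alternative by one that is undetectable from the whole graph and has almost the same law of degrees.

Fix $z$, let $\ell$ minimize $J_\ell^{\deg}$, and write $p_j=P_{\ell j}$. Here $A\asymp\sqrt{L/n}$, so $sA\to0$. For a set $S$ of $s$ vertices in community $\ell$, let $\P_S$ be the model with $\theta_i=1+A$ on $S$. Define
\[
\delta_j=\beta p_j(1-p_j),\qquad\beta=A\,\frac{\sum_jn_jp_j}{\sum_jn_jp_j(1-p_j)} .
\]
Let $\P'_S$ agree with $\P_S$, except that an edge between $S$ and $v\notin S$ has probability $p_{z_v}+\delta_{z_v}$. Then
\[
n\sum_j\frac{\pi_j\delta_j^2}{p_j(1-p_j)}\sim A^2J_\ell^{\deg}=2rL .
\]
By Proposition~\ref{prop:lbhigh}, a mixture of the $\P_S'$ is within total variation $o(1)$ of the null. It remains to show that the degree vectors $\mathbf d$ under $\P_S$ and $\mathbf d'$ under $\P_S'$ have laws at distance $o(1)$, uniformly in $S$.

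Couple the two graphs by using one uniform variable for each pair of vertices. Let $\mathcal D$ be the set of pairs on which they disagree. The vector $h=\mathbf d'-\mathbf d$ is determined by $\mathcal D$ and has even sum. We have $\E|\mathcal D|=O(snA)=o(n)$. For $i\in S$, the choice of $\beta$ gives $\E h_i=O(sA)$, and $\mathrm{Var}\,h_i=O(nA)$. For $v\notin S$ we have $\E h_v^2=O(sA)$. Thus $\E\|h\|_2^2=O(snA)=o(n)$.

Condition on a value of $\mathcal D$ with $|\mathcal D|+\|h\|_2^2=o(n)$. The remaining edges are independent, with probabilities bounded away from $0$ and $1$. It suffices to show that the conditional laws of $\mathbf d$ and $\mathbf d+h$ are at distance $o(1)$.

Split $h$ into a vector with even entries and the indicator vector of its odd coordinates, of which there is an even number. Each part has the form
\begin{equation}\label{eq:shift}
\sum_{t=1}^Tc_t(e_{i_t}+e_{i_t'}),\qquad c_t\in\mathbb Z\setminus\{0\},\qquad\sum_tc_t^2\le\|h\|_2^2 ,
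\end{equation}
where the sets $\{i_t,i_t'\}$ are disjoint subsets of the support of $h$. For the first part we take $i_t=i_t'$. By the triangle inequality it is enough to treat one shift of the form \eqref{eq:shift}.

Choose distinct vertices $x_1,\dots,x_N,y_1,\dots,y_N$ with $N\asymp n$, all in one community, outside $S$, and not incident to $\mathcal D$. Note that $T=o(N)$. For $t\le T$ and $f\le N$ consider the triple of pairs
\[
(i_tx_f,\ \ x_fy_{f+t},\ \ y_{f+t}i_t'),
\]
with indices taken modulo $N$. No pair occurs twice in these triples, and none belongs to $\mathcal D$. Call a triple \emph{active} if its edge indicators are $(1,0,1)$ or $(0,1,0)$. The contributions of these two states to $\mathbf d$ differ by exactly $e_{i_t}+e_{i_t'}$. By Hoeffding's inequality, with high probability the number $m_t$ of active triples with first index $t$ is at least $cn$ for every $t$.

Condition on the set of active triples and on all edges outside them. Then
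\[
\mathbf d=\text{constant}+\sum_tZ_t(e_{i_t}+e_{i_t'}),
\]
where the $Z_t\sim\Bin(m_t,q_t)$ are independent and the $q_t$ are bounded away from $0$ and $1$. If $b_m$ is the $\Bin(m,q)$ mass function, then
\[
b_m(x-1)-b_m(x)=b_{m+1}(x)\frac{x-(m+1)q}{(m+1)q(1-q)},\qquad b_{m+1}(x)\le b_m(x-1)+b_m(x).
\]
Hence the squared Hellinger distance between $Z_t$ and $Z_t+1$ is at most $1/((m_t+1)q_t(1-q_t))\le C/n$. By the triangle inequality and subadditivity of $H^2$ over products, the squared distance between $(Z_t)_t$ and $(Z_t+c_t)_t$ is at most $C\sum_tc_t^2/n=o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:log}}

Put $\mu=d_0g$, with rows $\mu_m$, and let
\[
F(u)=\Lambda_{\ell,\theta}(u;\mu)+1-\alpha(1+|u|).
\]
If $\alpha>\alpha^*(A)$, then $F(u)<0$ for some fixed $\ell$, $\theta\ge1+A$ and $u$. The function $\Lambda$ is continuous and homogeneous of degree one in $\mu$, and $\mu^{(n)}/L\to\mu$. So \eqref{eq:lbcond} holds, which proves part i.

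For part ii, we have $F\ge\alpha^*(A)-\alpha>0$ for all $\ell$, $\theta\ge1+A$ and $u\in\mathcal U$. We verify \eqref{eq:crit}. Choose $C_0$ such that $E=\{x_1\ge C_0L\}$ has $\max_mQ_m(E)\le1/n$. By \eqref{eq:mean}, this box serves every signal with $\theta_i>\theta_0$, if the constant $\theta_0$ is large enough.

Now take a signal with label $\ell$ and correction $\theta\in[1+A,\theta_0]$. Let $u$ minimize $F$ over $\mathcal U$, and abbreviate $\Lambda=\Lambda_{\ell,\theta}(u;\mu)$ and $F=F(u)$. By the Karush--Kuhn--Tucker conditions there is $\zeta\ge0$ with $\zeta(1-|u|)=0$ such that
\[
\partial_m\Lambda\ge\alpha-\zeta\ \text{ for all }m,\qquad\text{with equality if }u_m>0.
\]
In particular $u\cdot\nabla\Lambda=\alpha|u|-\zeta$. Put $x_j=\theta\mu_{\ell j}\prod_m(\theta\mu_{\ell j}/\mu_{mj})^{u_m}$. Differentiating \eqref{eq:Lambda} gives
\[
\partial_m\Lambda=I(x|\mu_m)-I(x|\theta\mu_\ell),\qquad u\cdot\nabla\Lambda-\Lambda=I(x|\theta\mu_\ell).
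\]
Therefore
\[
1-\alpha-I(x|\theta\mu_\ell)=F+\zeta,\qquad1-I(x|\mu_m)\le F+2\zeta\quad\text{for all }m .
\]
The point $x$ stays in a fixed compact subset of $(0,\infty)^k$. Let $E$ consist of the single point $\lceil Lx\rceil$, rounded coordinatewise. There are $O(L^k)$ such boxes. By \eqref{eq:mean} and Lemma~\ref{lem:std}(c), uniformly over these signals,
\[
s\,\P(X_i\in E)\ge n^{F+\zeta-o(1)},\qquad nQ_m(E)\le n^{F+2\zeta+o(1)}.
\]
The additive errors in Lemma~\ref{lem:std}(c) are absorbed because $F$ is bounded away from $0$. For the same reason \eqref{eq:crit} follows. \qed

\subsection{Proof of Theorem~\ref{thm:low}}\label{sec:pflow}

Put $R=\log(L/d)$, $\kappa=L/R$ and $\theta=1+A=\xi(\kappa/(ed))^\alpha$. Then
\[
R\to\infty,\qquad\log\frac{\kappa}{ed}\sim R,\qquad\theta d=o(\kappa),\qquad\kappa\ge\frac{cL}{\log L}.
\]

\emph{Part i.} Let $(\ell,w)$ minimize $G_\ell(w)$. Take $\gamma=(1+1/R)/\alpha$, which lies in $(1,2)$ for large $n$, and $u=(\gamma-1)w$. Then $(1-\alpha\gamma)L=-\kappa$ and $\theta^\gamma d=(\xi^{1/\alpha}+o(1))\kappa$. The left side of \eqref{eq:lbcond} is therefore
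\[
\theta^\gamma d\,(G_\ell(w)+o(1))+O(\theta d)-\kappa=\big((\xi/\xi^*)^{1/\alpha}-1+o(1)\big)\kappa .
\]
Proposition~\ref{prop:lblow} applies.

\emph{Part ii.} Fix $\ell$, and let $w$ minimize $G_\ell$. Let $q_j$ be the $j$th term in the sum defining $G_\ell(w)$, divided by $G_\ell(w)$. Put $D_m=\sum_jq_j\log(q_j/g_{mj})$ and $D_*=\min_mD_m$. We have
\[
\partial_mG_\ell(w)=\frac{1-\alpha}{\alpha}\,G_\ell(w)\,(D_m-D_\ell),
\]
so $w$ is supported on indices $m$ with $D_m=D_*$. Averaging the definition of $\log q_j$ with weights $q_j$ gives $D_\ell=\frac{1-\alpha}{\alpha}(D_*-D_\ell)-\log G_\ell(w)$. Thus
\begin{equation}\label{eq:dual}
D_\ell-(1-\alpha)D_*=-\alpha\log G_\ell(w)\le\log\xi^* .
\end{equation}

Let $t$ be the positive solution of $t\{\log(t/(ed))+D_*\}=L$. Then $t\sim\kappa$. Put $x=\lceil tq\rceil$ and $E_\ell=\{y:y\ge x\}$. If $\mu_j=(1+o(1))\,dg_{mj}$ for all $j$, and $1\le\theta'\le\theta$, then
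\begin{equation}\label{eq:rate}
I(x|\theta'\mu)=t\Big\{\log\frac{t}{ed}+D_m-\log\theta'\Big\}+o(\kappa).
\end{equation}
Taking $\theta'=1$ in \eqref{eq:rate} and using Lemma~\ref{lem:std}(b), we get $nQ_m(E_\ell)\le e^{o(\kappa)}$ for all $m$.

The profile of a signal with label $\ell$ stochastically dominates the vector obtained by lowering its correction to $\theta$ and counting only its non-signal neighbours. This vector has mean $(1+o(1))\theta dg_{\ell j}$ in coordinate $j$. Also $\log\theta=\log\xi+\alpha\log(t/(ed))+o(1)$. By Lemma~\ref{lem:std}(c), \eqref{eq:rate} and \eqref{eq:dual},
\[
s\,\P(X_i\in E_\ell)\ge\exp\big\{t\,[\log\xi-D_\ell+(1-\alpha)D_*]+o(\kappa)\big\}-o(1)\ge e^{\kappa\log(\xi/\xi^*)+o(\kappa)} .
\]
So the $k$ boxes $E_\ell$ satisfy \eqref{eq:crit}.

\emph{Part iii.} Choose $\bar\lambda>\lambda_{\max}$ with $\xi\lambda_{\min}>\bar\lambda^{1-\alpha}$. Let the cutoff $t$ solve $t\log(t/(ed\bar\lambda))=L$, so that $t\sim\kappa$. We use the one-dimensional form of \eqref{eq:rate}, in which $D_m$ is replaced by $-\log\lambda_m$. Under $H_0$, Lemma~\ref{lem:std}(b) gives
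\[
\sum_i\P(d_i\ge t)\le e^{-\kappa\log(\bar\lambda/\lambda_{\max})+o(\kappa)}\to0 .
\]
Under $H_1$, the numbers of non-signal neighbours of the signals are independent. By stochastic domination and Lemma~\ref{lem:std}(c), each is at least $t$ with probability at least
\[
s^{-1}\exp\{\kappa\log(\xi\lambda_{\min}/\bar\lambda^{1-\alpha})+o(\kappa)\}\gg s^{-1}.
\]
So the test rejects with high probability. The last assertion of part iii is contained in Proposition~\ref{prop:labels}. \qed

\subsection{Proof of Proposition~\ref{prop:labels}}

\emph{Part i.} For the lower bound, repeat the proof of Theorem~\ref{thm:low}.i with $\lambda_\ell=\lambda_{\min}$ and $w=e_\ell$. Then $G_\ell(w)=\lambda_{\min}$, and Proposition~\ref{prop:lblow} allows known labels. For the upper bound, run the test of Theorem~\ref{thm:low}.iii separately in each community $\ell$, with $\bar\lambda$ slightly larger than $\lambda_\ell$. Some community contains at least $s/k$ signals, and the same calculation shows that its test rejects when $\xi>\lambda_\ell^{-\alpha}$.

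\emph{Part ii.} We have $\Psi_{\ell m}+\lambda_m-\lambda_\ell=I(g_\ell|g_m)\ge0$, where $g_\ell$ is row $\ell$ of $g$. In particular $\Psi_{\ell m}\ge0$ when the $\lambda_\ell$ are equal. Now suppose that all $\Psi_{\ell m}\ge0$, and put $\gamma=1+|u|$. The inequality $e^y\ge1+y$ gives $G_\ell(w)\ge\lambda_\ell=G_\ell(e_\ell)$, and also
\[
\Lambda_{\ell,\theta}(u;g)-\Lambda_{\ell,\theta}(|u|e_\ell;g)\ge\sum_mu_m(\theta^\gamma\Psi_{\ell m}+\lambda_m-\lambda_\ell)\ge0 .
\]
So the minima are attained at multiples of $e_\ell$, and Proposition~\ref{prop:lblow} allows known labels. Next,
\[
\Lambda_{\ell,\theta}(|u|e_\ell;d_0g)=d_0\lambda_\ell(\theta^\gamma-\gamma\theta+\gamma-1)
\]
is nondecreasing in $\theta\ge1$ and in $\lambda_\ell$. Hence $\alpha^*(A)$ is the minimum over $\gamma\in[1,2]$ of
\[
\frac{1-\lambda+\lambda\theta^\gamma}{\gamma}-\lambda(\theta-1),\qquad\theta=1+A .
\]
The derivative in $\gamma$ is $(\lambda\psi(\theta^\gamma)-1)/\gamma^2$, which gives the three cases.

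\emph{Part iii.} For $\ell\ne m$ we have $\Psi_{\ell m}=(\pi_\ell B_{11}-\pi_mB_{12})\log(B_{11}/B_{12})$. If $\pi_{\min}B_{11}\ge\pi_{\max}B_{12}$, part ii applies. Otherwise let $\ell$ be a smallest community and $m$ a largest one. Then $G_\ell(e_\ell)=\lambda_{\min}$, and the derivative of $G_\ell$ at $e_\ell$ in the direction $e_m-e_\ell$ is $\frac{1-\alpha}{\alpha}\Psi_{\ell m}<0$. \qed

\section{Proofs of technical lemmas}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:bin}}

Put $\delta_v=p_v-\bar p$ and $\sigma^2=\bar p(1-\bar p)$. Under the product of Bernoulli$(\bar p)$ laws, let $\phi_v$ be the $v$th variable, standardized. The likelihood ratio of the full vector is $\prod_v(1+\delta_v\phi_v/\sigma)$. The likelihood ratio of the sum is its symmetrization, which equals
\[
\sum_{j=0}^N\mathsf e_j\,\sigma^{-j}\binom Nj^{-1}\sum_{|T|=j}\prod_{v\in T}\phi_v ,
\]
where $\mathsf e_j$ is the $j$th elementary symmetric polynomial in the $\delta_v$. The products are orthonormal and $\mathsf e_1=0$. So the $\chi^2$ divergence is $\sum_{j\ge2}\mathsf e_j^2\sigma^{-2j}/\binom Nj$.

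For complex $\zeta$ we have $|1+\delta_v\zeta|^2\le\exp(2\delta_v\operatorname{Re}\zeta+\delta_v^2|\zeta|^2)$. Since $\sum_v\delta_v=0$, this gives $|\prod_v(1+\delta_v\zeta)|^2\le\exp(\|\delta\|_2^2|\zeta|^2)$. Cauchy's estimate on the circle $|\zeta|^2=j/\|\delta\|_2^2$ yields $\mathsf e_j^2\le(e\|\delta\|_2^2/j)^j$. As $\binom Nj\ge(N/j)^j$, the divergence is at most $\sum_{j\ge2}(e\vartheta)^j\le2(e\vartheta)^2$. \qed

\subsection{Proof of Lemma~\ref{lem:inv}}

Write $Q'=\sum_\ell\varpi'_\ell Q'_\ell$, and let $\mu_\ell$ and $\mu'_\ell$ be the means of $Q_\ell$ and $Q_\ell'$. The $\mu_\ell$ are at mutual sup-distance at least $5\eta d$ for a constant $\eta>0$. Let $E_\ell^-$ and $E_\ell$ be the cubes centred at $\mu_\ell$ with radii $\eta d$ and $2\eta d$. The cubes $E_\ell$ are disjoint, and $Q_\ell(E_\ell^-)\to1$.

Since $Q'(E_\ell^-)\to\pi_\ell$, some component of $Q'$ gives $E_\ell^-$ probability at least $\pi_\ell/2$. The variance of a binomial is at most its mean. So by Chebyshev's inequality the mean of this component is within $O(\sqrt d)$ of $E_\ell^-$, and the component gives $E_\ell$ probability $1-o(1)$. There are $k$ components and $k$ disjoint cubes. After relabeling, $Q_\ell'(E_\ell)\to1$ for every $\ell$.

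Put
\[
\Delta=\max_{\ell,j}\max\big\{|\varpi'_\ell-\varpi_\ell|,\ |\mu'_{\ell j}-\mu_{\ell j}|/\sqrt d\big\},\qquad\bar\Delta=\Delta\wedge1 .
\]
We have $H^2(\Bin(N,q'),\Bin(N,q))\le N(q'-q)^2/(q(1-q))$. Hence $H(Q'_\ell,Q_\ell)\le C\bar\Delta$ and $H(Q',Q_0)\le C\bar\Delta$. It remains to show that $\bar\Delta\le CD$.

For any set $F$, the Cauchy--Schwarz inequality gives
\[
|Q'_m(F)-Q_m(F)|\le H(Q'_m,Q_m)\big(\sqrt{Q_m'(F)}+\sqrt{Q_m(F)}\big),
\]
which is $o(\bar\Delta)$ if $F$ is disjoint from $E_m$. Let $F$ be any box. Compare $Q'$ with $Q_0$ on the box $F\cap E_\ell$. Apply the last bound to $F\cap E_\ell$ for each $m\neq\ell$, and to $F\setminus E_\ell$ for $m=\ell$. We obtain
\[
|\varpi'_\ell Q'_\ell(F)-\varpi_\ell Q_\ell(F)|\le D+o(\bar\Delta).
\]
Taking $F$ to be the whole space gives $|\varpi'_\ell-\varpi_\ell|\le D+o(\bar\Delta)$. Taking $F=\{x_j\le\mu_{\ell j}\}$ then gives $|Q'_\ell(F)-Q_\ell(F)|\le CD+o(\bar\Delta)$.

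The function $y\mapsto\P(\Bin(N_j,y/N_j)\le\mu_{\ell j})$ is decreasing, with derivative
\[
-\P\big(\Bin(N_j-1,y/N_j)=\lfloor\mu_{\ell j}\rfloor\big).
\]
By the de Moivre--Laplace local limit theorem, this is at most $-c/\sqrt d$ when $|y-\mu_{\ell j}|\le\sqrt d$. Hence $1\wedge(|\mu'_{\ell j}-\mu_{\ell j}|/\sqrt d)\le CD+o(\bar\Delta)$. Altogether $\bar\Delta\le CD+o(\bar\Delta)$, as required. \qed

\subsection{Proof of Lemma~\ref{lem:mom}}

Put $\tau=|U|/(sK)$ and $\tilde W_i=W_i\mathbf 1\{W_i\le\tau\}$. Then
\[
1-M\tau^{1-\gamma}\le\E_0\tilde W_i\le1,\qquad\E_0\tilde W_i^2\le M\tau^{2-\gamma}.
\]
Draw $i_1,\dots,i_s$ independently and uniformly from $U$. Let $\mathcal A$ be the event that they lie in distinct cells. Its probability is at least $1-s^2K/|U|\to1$. Define
\[
Z=\E_{i_1,\dots,i_s}\Big[\mathbf 1_{\mathcal A}\prod_t\tilde W_{i_t}\Big].
\]
Given that the draws are distinct, they form a uniform $s$-set. So $\E_S\P_S\ge Z\,\P_0$ as measures, and the total variation distance is at most $\E_0|Z-1|$.

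Since $sM\tau^{1-\gamma}\to0$, we have $\E_0Z\to1$. For the second moment, take two independent samples that both satisfy $\mathcal A$. By independence of the blocks and the Cauchy--Schwarz inequality, the $\P_0$-expectation of the product of all their factors is at most $(M\tau^{2-\gamma})^J$. Here $J$ is the number of draws of the second sample that fall in cells met by the first. Given the first sample, $J$ is stochastically dominated by $\Bin(s,1/\tau)$. As $M\tau^{2-\gamma}\ge1$,
\[
\E_0Z^2\le(1+M\tau^{1-\gamma})^s\to1 .
\]
Hence $Z\to1$ in $L^2(\P_0)$. \qed

\end{document}
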